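\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\rP}{\operatorname{P}}
\newcommand{\rG}{\operatorname{G}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Elliptic equations with a mixed source term and boundary measure data: the existence threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a structural constant, the threshold in $\varepsilon$ for the existence of a positive solution of
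\[
-\Delta u=u^{q_1}|\nabla u|^{q_2}\ \text{ in }\Omega,\qquad u=\varepsilon\sigma\ \text{ on }\partial\Omega .
\]
Here $q_1\ge0$, $0<q_2<2$, $q_1+q_2>1$, $\sigma$ is a nonnegative measure, and $\Omega$ is a half space or a bounded uniform domain with the capacity density condition. The threshold is comparable to the reciprocal of a capacitary norm of $\sigma$ which depends only on arbitrarily small scales. In bounded $C^2$ domains it follows that the Bessel capacity condition of Bidaut-V\'eron, Hoang, Nguyen and V\'eron is necessary, and that in the subcritical range every finite measure is admissible, however large. We also extend their criterion for $-\Delta u=u^q$ to these nonsmooth domains.
\end{abstract}

\section{Introduction and main results}

Throughout, $N\ge3$, $\Omega$ is the half space $\mathbb R^N_+$ or a bounded domain of $\mathbb R^N$, and $\rho=\operatorname{dist}(\cdot,\partial\Omega)$. We consider
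\begin{equation}\label{pb}
\begin{array}{ll}
-\Delta u=u^{q_1}|\nabla u|^{q_2}\quad&\text{in }\Omega,\\
\phantom{-\Delta}u=\varepsilon\sigma&\text{on }\partial\Omega,
\end{array}
\end{equation}
where $\varepsilon>0$, $\sigma\in\mathfrak M^+(\partial\Omega)$ is a nonzero nonnegative Radon measure, and
\[
q_1\ge0,\qquad 0\le q_2<2,\qquad q:=q_1+q_2>1 .
\]
A bounded domain is only required to have the following two properties, for some $c_0\ge1$. Both hold in Lipschitz domains and in NTA domains.
\begin{description}
\item[a.] (Uniformity.) Any $x,y\in\Omega$ are joined by a curve in $\Omega$ of length at most $c_0|x-y|$, at each point of which $c_0\rho$ is at least the arc length to the nearer endpoint.
\item[b.] (Capacity density.) For $z\in\partial\Omega$ and $0<s<\operatorname{diam}\Omega$, the Newtonian capacity of $\overline B_s(z)\setminus\Omega$ is at least $s^{N-2}/c_0$.
\end{description}

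Let $\rG$ be the Green kernel. If $\Omega$ is bounded, we fix $x_0\in\Omega$, let $\rP(x,z)$, $z\in\partial\Omega$, be the Martin kernel normalized at $x_0$, let $\omega$ be the harmonic measure at $x_0$, and put $\varphi=\min\{1,\rG(\cdot,x_0)\}$. In $\mathbb R^N_+$, $\rP$ is the Poisson kernel, $\omega$ is the Lebesgue measure of $\mathbb R^{N-1}$, $\varphi=x_N$ and $x_0=(0,1)$. The corresponding potentials are written $\bG[f]$ and $\bP[\sigma]$, so that $\bP[\omega]=1$. A positive solution of \eqref{pb} is a positive $u\in W^{1,1}_{loc}(\Omega)$ with
\[
u=\bG[u^{q_1}|\nabla u|^{q_2}]+\varepsilon\bP[\sigma]\quad\text{a.e. in }\Omega .
\]
In a bounded $C^2$ domain this is the usual very weak formulation, except that $\sigma$ is multiplied by a fixed continuous positive function. That normalization affects none of our statements.

For $q_2=0$ and smooth $\Omega$, the subcritical problem was solved for data of small mass by Bidaut-V\'eron and Vivier \cite{BV}. Bidaut-V\'eron and Yarur \cite{BY} characterized solvability by the inequality $\bG[(\bP[\sigma])^q]\le C\bP[\sigma]$. Conditions of this type go back to Brezis and Cabr\'e \cite{BC} and Kalton and Verbitsky \cite{KV}, and they require no regularity of the domain, see \cite{GV}. Bidaut-V\'eron, Hoang, Nguyen and V\'eron \cite{BHNV} converted this inequality into a capacity condition on $\partial\Omega$. For $q_2>0$ and $\Omega$ bounded and $C^2$, they proved that
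\begin{equation}\label{bessel}
\sigma(K)\le C\Cp^{\partial\Omega}_{\frac{2-q_2}{q},q'}(K)\qquad\text{for all compact }K\subset\partial\Omega
\end{equation}
is sufficient for existence when $\varepsilon$ is small. Here $\Cp^{\partial\Omega}_{\cdot,\cdot}$ is the Bessel capacity of the boundary. In $\mathbb R^N_+$ they assumed the analogous condition with the Riesz capacity. They left open whether these conditions are optimal \cite[Remark 3.1]{BHNV}, the obstacle being the lack of a pointwise lower bound for $|\nabla u|$.

The later results on the mixed source that we know of also give sufficient conditions for small data: see Gkikas and Nguyen \cite{GN} for boundary measures and Hardy potentials, and \cite{BNV} for interior measures. For $q_1=0$ and interior measures, necessary conditions are due to Hansson, Maz'ya and Verbitsky \cite{HMV}. Semilinear inequalities in uniform domains were studied by Hirata \cite{Hi}.

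We prove that \eqref{bessel} is necessary, and we describe what happens for large data. We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on $N,q_1,q_2,\Omega,x_0$, and $A\asymp B$ when $A\lesssim B\lesssim A$. We put $\sigma_E=\chi_E\sigma$ and, for $0<r<\infty$,
\[
\beta=\frac{2-q_2}{q-1},\qquad \Omega_r=\{x\in\Omega:\rho(x)<r\},\qquad d\nu_r=\chi_{\Omega_r}\rho^{-q_2}\varphi\,dx .
\]

\begin{definition}
The capacity at scale $r$ of a compact set $K\subset\partial\Omega$ is
\[
\Cp_r(K)=\inf\Big\{\int\psi^{q'}d\nu_r:\ \psi\ge0,\ \int\rP(y,z)\psi(y)\,d\nu_r(y)\ge1\ \text{ for all }z\in K\Big\}.
\]
We denote by $[\sigma]_r\in[0,\infty]$ the least $C$ such that $\sigma(K)\le C\Cp_r(K)$ for all compact $K$. It is nondecreasing in $r$, and we set $[\sigma]_0=\lim_{r\to0}[\sigma]_r$.
\end{definition}

These quantities are homogeneous and subadditive in $\sigma$. Our main result is the following.

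\begin{theorem}\label{main}
Let $0<q_2<2$. There is $\varepsilon^*=\varepsilon^*(\sigma)\in[0,\infty]$ such that \eqref{pb} has a positive solution for $0<\varepsilon<\varepsilon^*$ and has none for $\varepsilon>\varepsilon^*$. It satisfies
\[
\varepsilon^*\asymp\frac1{[\sigma]_0}.
\]
In particular, \eqref{pb} is solvable for some $\varepsilon>0$ if and only if $[\sigma]_0<\infty$, and for every $\varepsilon>0$ if and only if $[\sigma]_0=0$.
\end{theorem}

Proposition \ref{equiv} gives equivalent expressions for $[\sigma]_0$, one of which involves only small balls. Let $R=\operatorname{diam}\Omega$ if $\Omega$ is bounded, so that $\Omega_R=\Omega$, and let $R=1$ in the half space. The next theorem extends the equivalences of \cite[Theorem 1.5]{BHNV} from $q_2=0$ to $0\le q_2<2$, and from $C^2$ domains to nonsmooth ones.

\begin{theorem}\label{three}
Let $0\le q_2<2$, and suppose that $\Omega$ is bounded if $q_2=0$. The following are equivalent.
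\begin{description}
\item[1.] For some $C$, $\sigma(K)\le C\Cp_R(K)$ for all compact $K\subset\partial\Omega$.
\item[2.] For some $C$, $\bG[\chi_{\Omega_R}\rho^{-q_2}(\bP[\sigma])^q]\le C\bP[\sigma]<\infty$ in $\Omega$.
\item[3.] Problem \eqref{pb} has a positive solution for some $\varepsilon>0$.
\end{description}
If $q_2=0$, there is again a threshold $\varepsilon^*$, and $\varepsilon^*\asymp1/[\sigma]_R$.
\end{theorem}

Thus all scales contribute to the threshold when $q_2=0$, whereas only the small ones do when $q_2>0$. For smooth boundaries the result can be stated with classical capacities.

\begin{theorem}\label{smooth}
Let $0<q_2<2$, and let $\Omega$ be $\mathbb R^N_+$ or a bounded $C^2$ domain. Write $\Cp$ for the Bessel capacity of $\partial\Omega$ with indices $(\frac{2-q_2}{q},q')$.
\begin{description}
\item[1.] $\varepsilon^*>0$ if and only if \eqref{bessel} holds for some $C$.
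\item[2.] If $(N-1)(q-1)<2-q_2$, then $\varepsilon^*=\infty$ whenever $\sup_z\sigma(B_1(z))<\infty$, and $\varepsilon^*=0$ otherwise.
\item[3.] If $(N-1)(q-1)\ge2-q_2$, then
\[
\frac1{\varepsilon^*}\asymp\lim_{s\to0}\ \sup_{\operatorname{diam}K\le s}\frac{\sigma(K)}{\Cp(K)} .
\]
\end{description}
\end{theorem}

This settles the question of \cite[Remark 3.1]{BHNV} for nonnegative data. The condition in bounded domains is optimal. In the half space the Riesz capacity has to be replaced by the Bessel capacity. By statement 2, no smallness is needed in the subcritical range.

To illustrate statement 3, suppose $p=(N-1)/\beta>1$. Then $\Cp(K)\gtrsim|K|^{1-1/p}$, and $\Cp(B_s(z)\cap\partial\Omega)\asymp s^{N-1-\beta}$ for small $s$. Hence $\varepsilon^*=\infty$ for every density in $L^p(\partial\Omega)$, while $0<\varepsilon^*<\infty$ for the density $|z-z_0|^{-\beta}$.

The existence part holds for signed data and more general nonlinearities.

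\begin{theorem}\label{signed}
Let $0<q_2<2$, and let $g:\mathbb R\times\mathbb R^N\to\mathbb R$ be continuous with $|g(s,\xi)|\le|s|^{q_1}|\xi|^{q_2}$. There is a structural constant $\delta>0$ such that, for every signed Radon measure $\sigma$ with $[\,|\sigma|\,]_0<\delta$, the problem
\[
-\Delta u=g(u,\nabla u)\ \text{ in }\Omega,\qquad u=\sigma\ \text{ on }\partial\Omega
\]
has a solution $u\in C^1(\Omega)$. For some $m,r>0$ depending on $\sigma$,
\[
|u|+\min\{\rho,r\}|\nabla u|\lesssim\bP[|\sigma|]+m .
\]
If $\Omega$ is bounded or $g\ge0$, then $u=\bG[g(u,\nabla u)]+\bP[\sigma]$. In the remaining case $u$ is a very weak solution, with compactly supported test functions as in \cite{BHNV}.
\end{theorem}

\begin{remark}
We do not compute the best constants in Theorem \ref{main}, nor decide whether a solution exists at $\varepsilon=\varepsilon^*$. Necessity is proved only for nonnegative solutions. Remark \ref{cdc} shows that hypothesis {\bf b} cannot simply be omitted.
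\end{remark}

\section{Potential estimates}

Let $D=\operatorname{diam}\Omega\in(0,\infty]$. For $x,y\in\overline\Omega$ and $s>0$ put
\[
\gamma(x,s)=\sup_{B_s(x)\cap\Omega}\varphi,\qquad \Phi(x,s)=s^{N-2}\gamma(x,s)^2,\qquad k(x,y)=\frac1{\Phi(x,|x-y|)} .
\]
We use four known facts. They are elementary in $\mathbb R^N_+$, where $\gamma(x,s)=x_N+s$. For bounded domains, see \cite{Ai} for (F1) and the identification of the Martin boundary with $\partial\Omega$, \cite{An} for (F2), \cite{AiHi} for (F3), and \cite{Ha,Hi} for (F4).

\begin{description}
\item[(F1)] For $x\in\overline\Omega$ and $0<s\le D$ there is $A_s(x)\in B_s(x)\cap\Omega$ with $\rho(A_s(x))\gtrsim s$. It can be chosen Borel in $x$. If $y,y'\in B_{Ls}(x)\cap\Omega$ and $\rho(y),\rho(y')\ge s/L$, then $y$ and $y'$ are joined by a curve of length $\lesssim s$ on which $\rho\gtrsim s$, and $\varphi(y)\asymp\gamma(x,s)$. Here the constants also depend on $L$.
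\item[(F2)] There is $\alpha>0$ such that, if $z\in\partial\Omega$ and $w$ is harmonic in $\Omega\cap B_s(z)$ and vanishes continuously on $\partial\Omega\cap B_s(z)$, then $|w(y)|\lesssim(|y-z|/s)^\alpha\sup_{\Omega\cap B_s(z)}|w|$ there. In particular $\varphi(y)\lesssim(\rho(y)/s)^\alpha\gamma(y,s)$ for $\rho(y)\le s\le2D$.
\item[(F3)] $\omega(B_s(x))\lesssim s^{N-2}\gamma(x,s)$, and the two sides are comparable if $2\rho(x)\le s\le8D$.
\item[(F4)] $\rG(x,y)\asymp\varphi(x)\varphi(y)k(x,y)$ and $\rP(x,z)\asymp\varphi(x)k(x,z)$.
\end{description}

By (F1), $\Phi(x,s)\asymp\Phi(x',s')$ when $s\asymp s'$ and $|x-x'|\lesssim s$. Also $\Phi(x,2s)\ge2\Phi(x,s)$, since $N\ge3$. Put $S_\tau=\{\tau/2\le\rho<\tau\}$. Then (F3) and Fubini's theorem give
\begin{align}
\varphi(y)&\asymp\tau^{2-N}\omega(B_{2\tau}(y))&&\text{for }y\in S_\tau,\label{shell0}\\
\int_{S_\tau\cap B_t(x)}\varphi\,dy&\lesssim\tau^2\omega(B_{3t}(x))\lesssim\tau^2t^{N-2}\gamma(x,t)&&\text{for }\tau\le t.\label{shell}
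\end{align}

\begin{lemma}\label{kato}
For $x\in\overline\Omega$, $r>0$ and $0<s\le\infty$,
\begin{equation}\label{k1}
\int_{B_s(x)}k(x,y)\varphi(y)\,d\nu_r(y)\lesssim\min\{s,r\}^{2-q_2}.
\end{equation}
Consequently, for $\mu\in\mathfrak M^+(\partial\Omega)$,
\begin{equation}\label{k2}
\int\bP[\mu]\,d\nu_r\lesssim r^{2-q_2}\mu(\partial\Omega).
\end{equation}
\end{lemma}

\begin{proof}
For dyadic numbers $t\le2s$ and $\tau\le2r$, let $I(t,\tau)$ be the integral over $S_\tau\cap\{t/2\le|y-x|<t\}$. It vanishes unless $t,\tau\le2D$.

If $\tau\le t$, then $\varphi\lesssim(\tau/t)^\alpha\gamma(x,t)$ on this set by (F2), and \eqref{shell} gives $I(t,\tau)\lesssim\tau^{2-q_2}(\tau/t)^\alpha$. If $\tau>t$, then $I(t,\tau)\lesssim t^{2-q_2}$, and for each $t$ only a bounded number of such $\tau$ occur. Summation gives \eqref{k1}. Taking $x\in\partial\Omega$ and $s=\infty$, and using (F4), we obtain \eqref{k2}.
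\end{proof}

The next lemma is the concavity argument of Brezis and Cabr\'e \cite{BC}, see also \cite{GV}. We retain the gradient term, which will be needed.

\begin{lemma}\label{bc}
Let $u$ be positive and superharmonic, with $-\Delta u\ge f\ge0$. Let $\mu\in\mathfrak M^+(\partial\Omega)$ be finite and nonzero, and suppose $h=\bP[\mu]\le u$. Then, for $p>1$ and $v=u/h$,
\[
\int_\Omega\big(v^{-p}f+hv^{1-p}|\nabla\log v|^2\big)\varphi\,dx\le\frac{\mu(\partial\Omega)}{p-1}.
\]
\end{lemma}

\begin{proof}
Let $F$ be the expression in parentheses and $\Psi=h(1-v^{1-p})/(p-1)$. For smooth $u$,
\[
-\Delta\Psi=v^{-p}(-\Delta u)+p\,hv^{1-p}|\nabla\log v|^2\ge F .
\]
In general we mollify $u$, which preserves $u\ge h$, and Fatou's lemma gives $-\Delta\Psi\ge F$ in distributions. Since $\Psi\ge0$, the Riesz decomposition gives $\bG[F]\le h/(p-1)$ a.e., and hence everywhere by lower semicontinuity. If $\Omega$ is bounded, evaluate at $x_0$. In $\mathbb R^N_+$, evaluate at $(0,T)$, multiply by $T^{N-1}$, let $T\to\infty$ and use Fatou's lemma.
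\end{proof}

Define $\cE_r,\cT_r,\cP_r\in[0,\infty]$, depending on $\sigma$, as the least constants in the inequalities
\begin{align*}
\int(\bP[\sigma_E])^q\,d\nu_r&\le\cE_r^{q-1}\sigma(E)&&\text{for bounded Borel }E\subset\partial\Omega,\\
\int_{B\cap\Omega}(\bP[\sigma_B])^q\rho^{-q_2}\varphi\,dx&\le\cT_r^{q-1}\sigma(B)&&\text{for }B=B_s(z),\ z\in\partial\Omega,\ s\le r,\\
\bG[\chi_{\Omega_r}\rho^{-q_2}(\bP[\sigma])^q]&\le\cP_r^{q-1}\bP[\sigma]&&\text{in }\Omega,
\end{align*}
with $\cP_r=\infty$ if $\bP[\sigma]\equiv\infty$. Clearly $\cT_r\le\cE_r$. The following proposition follows the scheme of Kalton and Verbitsky \cite{KV}. We prove it in full because we need constants independent of $r$.

\begin{proposition}\label{equiv}
Uniformly in $r>0$,
\begin{align}
&[\sigma]_r\asymp\cE_r\asymp\cP_r\asymp\cT_{4r},\label{e1}\\
&\bP[\sigma]\lesssim\cT_r\min\{\rho,r\}^{-\beta},\label{e2}\\
&[\sigma]_{r'}\lesssim(r'/r)^\beta[\sigma]_r\qquad\text{for }r'\ge r.\label{e3}
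\end{align}
\end{proposition}

\begin{proof}
Put $h=\bP[\sigma]$ and $\bP^*\psi(z)=\int\rP(y,z)\psi(y)\,d\nu_r(y)$.

\smallskip\noindent\emph{Step 1: $[\sigma]_r\asymp\cE_r$.} If $\psi\ge0$ and $\bP^*\psi\ge1$ on $K$, then
\begin{equation}\label{hold}
\sigma(K)\le\int\psi\,\bP[\sigma_K]\,d\nu_r\le\|\psi\|_{L^{q'}(\nu_r)}\|\bP[\sigma_K]\|_{L^q(\nu_r)} .
\end{equation}
Hence $[\sigma]_r\le\cE_r$. Conversely, let $\psi\ge0$ with $\|\psi\|_{L^{q'}(\nu_r)}=1$. By inner regularity, $\sigma(\{\bP^*\psi>t\})\le[\sigma]_rt^{-q'}$. Therefore
\[
\int\psi\,\bP[\sigma_E]\,d\nu_r\le\int_0^\infty\min\{\sigma(E),[\sigma]_rt^{-q'}\}\,dt=q[\sigma]_r^{1/q'}\sigma(E)^{1/q},
\]
and $\cE_r\lesssim[\sigma]_r$ by duality.

\smallskip\noindent\emph{Step 2: proof of \eqref{e2} and \eqref{e3}.} Let $B=B_s(z)$ with $z\in\partial\Omega$ and $s\le\min\{r,D\}$. On a ball of radius $\asymp s$ centered at $A_{s/2}(z)$ we have $\bP[\sigma_B]\gtrsim\sigma(B)/\omega(B)$ and $\varphi\asymp s^{2-N}\omega(B)$. The definition of $\cT_r$ then yields
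\begin{equation}\label{growth}
\sigma(B)\lesssim\cT_r\,s^{-\beta}\omega(B).
\end{equation}
Given $x\in\Omega$, cover $\partial\Omega$ with bounded overlap by such balls of radius $s=\min\{\rho(x),r\}$. On each of them $\rP(x,\cdot)$ varies by a bounded factor. So $h(x)\lesssim\cT_rs^{-\beta}\bP[\omega](x)$, which is \eqref{e2}.

By \eqref{e2} and \eqref{k2},
\[
\int_{\{\rho\ge r\}}(\bP[\sigma_E])^q\,d\nu_{r'}\lesssim(\cT_rr^{-\beta})^{q-1}(r')^{2-q_2}\sigma(E).
\]
With Step 1 this gives \eqref{e3}.

We record one more consequence. If $y\in\Omega$, $t\le D$ and $|z-y|\ge t$, then $\rP(y,z)\lesssim\rP(A_t(y),z)$ by (F1) and (F4). Hence, for all $t>0$,
\begin{equation}\label{tail}
\int_{|z-y|\ge t}\rP(y,z)\,d\sigma(z)\lesssim\cT_r\min\{t,r\}^{-\beta}.
\end{equation}

\noindent\emph{Step 3: $\cP_r\lesssim\cT_{4r}$.} Write $\lambda=\cT_{4r}$, assumed finite, and fix $x\in\Omega$. We claim that
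\begin{equation}\label{loc}
\int_{B_t(x)}(\bP[\sigma_{B_{2t}(x)}])^q\,d\nu_r\lesssim\lambda^{q-1}\sigma(B_{7t}(x))\qquad\text{for all }t>0 .
\end{equation}
We may suppose that $B_{2t}(x)$ contains a boundary point $z$. If $t\le r$, use the definition of $\lambda$ with the ball $B_{4t}(z)$. If $t>r$, take a maximal $r$-separated set $\{z_j\}\subset\partial\Omega$. The balls $B_{2r}(z_j)$ cover $\Omega_r$. On $B_{2r}(z_j)$, \eqref{tail} gives
\[
(\bP[\sigma_{B_{2t}(x)}])^q\lesssim(\bP[\sigma_{B_{4r}(z_j)}])^q+(\lambda r^{-\beta})^{q-1}\bP[\sigma_{B_{2t}(x)}].
\]
Integrate and sum over the balls that meet $B_t(x)$. The definition of $\lambda$, bounded overlap and \eqref{k2} give \eqref{loc}.

Next put $T(t)=\int_{|z-x|\ge2t}k(x,z)\,d\sigma(z)$. If $|y-x|\le t$ and $|z-x|\ge2t$, then $k(y,z)\asymp k(x,z)$ and $|z-y|\ge t$. So \eqref{tail} gives
\begin{equation}\label{tail2}
\varphi(y)T(t)\lesssim\lambda\min\{t,r\}^{-\beta}\qquad\text{for }|y-x|\le t,
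\end{equation}
and also
\[
h(y)\lesssim h_1(y)+h_2(y),\qquad h_1(y)=\bP[\sigma_{B_{2|x-y|}(x)}](y),\quad h_2(y)=\varphi(y)T(|x-y|).
\]
By \eqref{loc} and the geometric growth of $\Phi$,
\[
\int k(x,y)h_1^q\,d\nu_r\lesssim\lambda^{q-1}\sum_{j\in\mathbb Z}\frac{\sigma(B_{7\cdot2^j}(x))}{\Phi(x,2^j)}\lesssim\lambda^{q-1}\int k(x,z)\,d\sigma(z).
\]
For $h_2$ we use the elementary inequality
\[
T(t)^q\le q\int_{|z-x|\ge2t}T(t_z)^{q-1}k(x,z)\,d\sigma(z),\qquad t_z=|z-x|/2 .
\]
Fubini's theorem, \eqref{tail2} and \eqref{k1} give
\begin{align*}
\int k(x,y)h_2^q\,d\nu_r&\le q\int k(x,z)\int_{B_{t_z}(x)}\big(\varphi(y)T(t_z)\big)^{q-1}k(x,y)\varphi(y)\,d\nu_r(y)\,d\sigma(z)\\
&\lesssim\lambda^{q-1}\int k(x,z)\,d\sigma(z),
\end{align*}
because $\beta(q-1)=2-q_2$. Multiplying by $\varphi(x)$ and using (F4), we get $\cP_r\lesssim\lambda$.

\smallskip\noindent\emph{Step 4: $\cE_r\lesssim\cP_r$.} Suppose $\cP_r<\infty$. Let $f=\cP_r^{1-q}\chi_{\Omega_r}\rho^{-q_2}h^q$ and $u=h+\bG[f]\le2h$. Lemma \ref{bc} with $p=q$ and $\mu=\sigma_E$ gives $\int(\bP[\sigma_E])^qd\nu_r\lesssim\cP_r^{q-1}\sigma(E)$.

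Altogether $\cE_r\lesssim\cP_r\lesssim\cT_{4r}\le\cE_{4r}\lesssim\cE_r$, which completes \eqref{e1}.
\end{proof}

\section{Proof of the main results}

We begin with the necessary condition. In place of a pointwise lower bound for $|\nabla u|$, we bound a square function of $\bP[\sigma_E]$ and then apply a Hardy inequality.

\begin{proposition}\label{nec}
Let $u$ be a positive superharmonic function with $-\Delta u\ge u^{q_1}|\nabla u|^{q_2}$ and $u\ge\bP[\sigma]$. Then $[\sigma]_0\lesssim1$, with a constant independent of $u$.
\end{proposition}

\begin{proof}
Put $f=u^{q_1}|\nabla u|^{q_2}=u^q|\nabla\log u|^{q_2}$ and $B^x=B_{\rho(x)/4}(x)$. Define
\[
a(x)=\exp\fint_{B^x}\log u,\qquad \theta(x)=\rho(x)\fint_{B^x}|\nabla\log u| .
\]

\noindent\emph{Step 1: an averaged a priori bound.} The super-mean value inequality gives $\fint_{B_{\rho(x)/3}(x)}u\lesssim\inf_{B^x}u$. Together with Jensen's inequality and a cut-off function as test function, this yields
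\begin{equation}\label{n1}
\inf_{B^x}u\asymp a(x)\asymp\fint_{B^x}u,\qquad \fint_{B^x}f\lesssim a(x)\rho(x)^{-2}.
\end{equation}
Every positive superharmonic function satisfies the logarithmic Caccioppoli inequality
\begin{equation}\label{cacc}
\int\zeta^2|\nabla\log u|^2\le4\int|\nabla\zeta|^2\qquad\text{for }\zeta\in C_c^\infty(\Omega).
\end{equation}
So $\psi=\rho(x)|\nabla\log u|$ satisfies $\fint_{B^x}\psi^2\lesssim1$. Since $0\le q_2<2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{n2}
\theta(x)^2\le\fint_{B^x}\psi^{q_2}\fint_{B^x}\psi^{2-q_2}\lesssim\rho(x)^{q_2}\fint_{B^x}|\nabla\log u|^{q_2}.
\end{equation}
From \eqref{n1} and \eqref{n2} we obtain $\theta^2\lesssim a^{1-q}\rho^{q_2-2}$.

The map $(x,s)\mapsto\fint_{B_s(x)}\log u$ is $C^1$, and its derivatives are bounded by $\fint_{B_s(x)}|\nabla\log u|$. Hence, along a curve parametrized by arc length $t$, we have $|\frac d{dt}\log a|\lesssim\theta/\rho$, and so
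\[
\Big|\frac{d}{dt}a^{(q-1)/2}\Big|\lesssim\rho^{-1-b},\qquad b=\frac{2-q_2}2>0 .
\]
Join $x$ to $x_0$ by a curve as in {\bf a}; such curves exist in $\mathbb R^N_+$ too. On the half issuing from $x$ we have $\rho\gtrsim\rho(x)+t$, and likewise on the other half. Integration gives
\[
a(x)^{(q-1)/2}\le a(x_0)^{(q-1)/2}+C\rho(x_0)^{-b}+C\rho(x)^{-b}.
\]
Thus there is $r_u\in(0,D)$, depending on $u$, such that
\begin{equation}\label{n3}
a^{q-1}\rho^{2-q_2}\lesssim1\qquad\text{in }\Omega_{r_u}.
\end{equation}

\noindent\emph{Step 2: the square function.} Let $E\subset\partial\Omega$ be a bounded Borel set with $\sigma(E)>0$. Put
\[
h=\bP[\sigma_E],\quad v=u/h\ge1,\quad p=\min\{q,2\},\quad F=v^{-p}f+hv^{1-p}|\nabla\log v|^2 .
\]
By Lemma \ref{bc},
\begin{equation}\label{n4}
\int_\Omega F\varphi\,dx\lesssim\sigma(E).
\end{equation}
We claim that
\begin{equation}\label{n5}
\rho(x)^{2-q_2}|\nabla h^{q/2}(x)|^2\lesssim\fint_{B^x}F\qquad\text{for }x\in\Omega_{r_u}.
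\end{equation}
Let $\theta_v=\rho(x)\fint_{B^x}|\nabla\log v|$. The mean value property of $\nabla h$ and Harnack's inequality give $\rho|\nabla h|\lesssim h\,(\theta+\theta_v)$ at $x$. By \eqref{n2},
\[
h(x)^q\rho(x)^{-q_2}\theta^2\lesssim\fint_{B^x}h^q|\nabla\log u|^{q_2}=\fint_{B^x}v^{-q}f\le\fint_{B^x}F .
\]
Since $p\le2$, $p\le q$ and $v\ge1$, we also have
\[
\fint_{B^x}v^{p-1}\le\Big(\fint_{B^x}v\Big)^{q-1}\lesssim\big(a(x)/h(x)\big)^{q-1}.
\]
The Cauchy--Schwarz inequality and \eqref{n3} therefore give
\[
h(x)^q\rho(x)^{-q_2}\theta_v^2\lesssim a(x)^{q-1}\rho(x)^{2-q_2}\fint_{B^x}hv^{1-p}|\nabla\log v|^2\lesssim\fint_{B^x}F .
\]
This proves \eqref{n5}.

\smallskip\noindent\emph{Step 3: a Hardy inequality.} Let $L$ be a large structural constant, $r=r_u/L$ and $s_j=2^{-j}r$. Put $w_j(z)=h(A_{s_j}(z))^{q/2}$ for $z\in\partial\Omega$, and let $\|\cdot\|$ be the norm of $L^2(\omega)$. Join $A_{s_j}(z)$ to $A_{s_{j+1}}(z)$ as in (F1). For $L$ large the curve lies in $\Omega_{r_u}$, and \eqref{n5} gives
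\[
|w_{j+1}(z)-w_j(z)|^2\lesssim s_j^{q_2-N}\int_{B_{Ls_j}(z)\cap\{\rho>s_j/L\}}F\,dy .
\]
Integrate with respect to $\omega$. If $s_j/L<\rho(y)<Ls_j$, then $\omega(B_{Ls_j}(y))\lesssim s_j^{N-2}\varphi(y)$. These layers have bounded overlap, so by \eqref{n4}
\[
\sum_{j\ge0}s_j^{2-q_2}\|w_{j+1}-w_j\|^2\lesssim\int_\Omega F\varphi\,dy\lesssim\sigma(E).
\]
By \eqref{n1} and \eqref{n3}, $h\lesssim a\lesssim r^{-\beta}$ at $A_r(z)$. The mean value property, Fubini's theorem, (F3) and \eqref{k2} then give
\[
r^{2-q_2}\|w_0\|^2\lesssim\int h(A_r(z))\,d\omega(z)\lesssim r^{q_2-2}\int h\,d\nu_{2r}\lesssim\sigma(E).
\]
Now $\|w_j\|\le\|w_0\|+\sum_{i<j}\|w_{i+1}-w_i\|$, and $s_j^{2-q_2}$ decreases geometrically. Young's inequality for sequences yields $\sum_js_j^{2-q_2}\|w_j\|^2\lesssim\sigma(E)$.

Finally, $h(y)^q\asymp w_j(z)^2$ if $y\in S_{s_j}$ and $|y-z|<2s_j$. By \eqref{shell0} and Fubini's theorem,
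\[
\int h^q\,d\nu_r=\sum_{j\ge0}\int_{S_{s_j}}h^q\rho^{-q_2}\varphi\,dy\lesssim\sum_{j\ge0}s_j^{2-q_2}\|w_j\|^2\lesssim\sigma(E).
\]
Since $r$ does not depend on $E$, we have $\cE_r\lesssim1$. Hence $[\sigma]_0\lesssim1$ by \eqref{e1}.
\end{proof}

Estimate \eqref{n3} is an averaged counterpart of the pointwise bounds proved in \cite{BGV} for a restricted range of exponents.

We turn to existence. As in \cite{BHNV} we use Schauder's theorem, but potential estimates are applied only in a thin boundary layer. Away from the boundary we use the fact that constants solve the equation.

\medskip
\begin{proof}[Proof of Theorem \ref{signed}]
\emph{Step 1: choice of parameters.} Choose $r\le\rho(x_0)$ with $[\,|\sigma|\,]_r\le\delta$. Put $h=\bP[|\sigma|]$ and $d=\min\{\rho,r\}$. By (F2) there is a structural $\kappa\in(0,1)$ such that every $w$ which is harmonic in $\Omega_r$ and vanishes continuously on $\partial\Omega$ satisfies
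\begin{equation}\label{s1}
|w|\le\tfrac14\sup_{\Omega_r}|w|\qquad\text{on }\{\rho\le\kappa r\}.
\end{equation}
By \eqref{e1} and \eqref{e2}, we can take $m\asymp\delta r^{-\beta}$ such that $h\le m$ on $\{\rho\ge\kappa r\}$. Let
\[
H=h+m=\bP[\,|\sigma|+m\omega\,].
\]
Since $\bP[\omega_E]\le1$, \eqref{k2} and \eqref{e1} give $[\omega]_r\lesssim r^\beta$. Thus $[\,|\sigma|+m\omega\,]_r\lesssim\delta$, and Proposition \ref{equiv} gives
\[
H^{q-1}d^{2-q_2}\lesssim\delta^{q-1},\qquad \bG[\chi_{\Omega_r}d^{-q_2}H^q]\lesssim\delta^{q-1}H .
\]
Let $\Lambda$ be a structural constant, specified in Step 4, and put $W=\Lambda H^qd^{-q_2}$. We fix $\delta$ so small that
\begin{equation}\label{s2}
W\le Hd^{-2},\qquad \bG[\chi_{\Omega_r}W]\le H .
\end{equation}

\noindent\emph{Step 2: a truncated problem.} Let $Q_n=\{x\in\Omega:\rho(x)\ge1/n,\ |x|\le n\}$. For $u\in C^1(\Omega)$ define
\[
\Theta[u]=\chi_{Q_n}\,\chi_{\{\rho\le\kappa r\}\cup\{|u|\le5m\}}\,\max\big\{-W,\min\{W,g(u,\nabla u)\}\big\}.
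\]
The map $\Theta$ is continuous from $C^1_{loc}(\Omega)$ to $L^2(Q_n)$. Indeed, $\nabla u=0$ a.e. on $\{|u|=5m\}$, and $g(\cdot,0)=0$ because $q_2>0$. So convergence in $C^1_{loc}$ implies a.e. convergence of the images, and these are bounded by $W$.

By interior regularity, $f\mapsto\Theta[\bP[\sigma]+\bG[f]]$ is a continuous compact self-map of $\{f\in L^2(Q_n):|f|\le W\}$. Schauder's theorem gives $u=\bP[\sigma]+\bG[f]$ with $f=\Theta[u]$.

\smallskip\noindent\emph{Step 3: the cut-off at height $5m$ is inactive.} Let $w=\bG[\chi_{\{\rho\ge r\}}f]$. It is bounded, harmonic in $\Omega_r$, and tends to $0$ at $\partial\Omega$ and at infinity. By \eqref{s2}, $|u-w|\le h+H$ in $\Omega$. In particular $|u-w|\le3m$ on $\{\rho\ge\kappa r\}$.

Put $M=\sup_{\{\rho\ge\kappa r\}}|u|<\infty$. The maximum principle gives $\sup_\Omega|w|\le M+3m$. By \eqref{s1},
\[
|u|\le M':=3m+\tfrac14(M+3m)\qquad\text{on }\{\rho=\kappa r\}.
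\]
Suppose $M>5m$. Then $5m<M'<M$, and $O=\{\rho>\kappa r,\ |u|>M'\}$ is a nonempty open set, relatively compact in $\Omega$. In $O$ we have $f=0$, so $u$ is harmonic there, while $|u|\le M'$ on $\partial O$. This contradicts the maximum principle. Therefore
\begin{equation}\label{s3}
M\le5m,\qquad |w|\le8m,\qquad |u|\le9H .
\end{equation}

\noindent\emph{Step 4: the truncation at $\pm W$ is inactive.} On $B=B_{d(x)/2}(x)$ we have $H\asymp H(x)$ and $d\asymp d(x)$. The interior gradient estimate, \eqref{s2} and \eqref{s3} give
\[
|\nabla u(x)|\le C\Big(d(x)^{-1}\sup_B|u|+d(x)\sup_B|f|\Big)\le C_1\frac{H(x)}{d(x)},
\]
where $C_1$ depends only on $N$. We take $\Lambda=9^{q_1}C_1^{q_2}$. Then $|g(u,\nabla u)|\le W$, and so $f=\chi_{Q_n}g(u,\nabla u)$.

\smallskip\noindent\emph{Step 5: passage to the limit.} Write $u_n,f_n,w_n$ for the functions just constructed. A subsequence of $u_n$ converges in $C^1_{loc}(\Omega)$ to a function $u$ satisfying the stated bounds. Moreover $f_n\to f=g(u,\nabla u)$ pointwise and $|f_n|\le W$.

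If $\Omega$ is bounded, then $\bG[W]<\infty$, and dominated convergence gives $u=\bP[\sigma]+\bG[f]$.

In $\mathbb R^N_+$, the functions $H$ and $x_NW$ are locally integrable up to the boundary, the latter by \eqref{s2}. So the very weak formulation passes to the limit. We also get
\[
u=\bP[\sigma]+\bG[\chi_{\Omega_r}f]+w,\qquad w=\lim w_n,\qquad -\Delta w=\chi_{\{\rho\ge r\}}f .
\]
By \eqref{s3} and (F2), $w$ is bounded and vanishes continuously on $\partial\Omega$. If $g\ge0$, then $w$ is nonnegative and superharmonic, and its greatest harmonic minorant is $0$. Hence $w=\bG[\chi_{\{\rho\ge r\}}f]$.
\end{proof}

It remains to show that the admissible values of $\varepsilon$ form an interval. We use a truncation by a supersolution, in the spirit of \cite{BMP}. Some care is needed because the given solution may be locally unbounded.

\begin{lemma}\label{mono}
Let $0\le q_2<2$. If \eqref{pb} has a positive solution for $\varepsilon=1$, then it has one for every $\varepsilon\in(0,1)$.
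\end{lemma}

\begin{proof}
Let $u=\bP[\sigma]+\bG[f]$ with $f=u^{q_1}|\nabla u|^{q_2}$. Put $U=\varepsilon u$ and $h=\varepsilon\bP[\sigma]$. Schauder's theorem, applied as above, gives $w_n=h+\bG[f_n]$ with
\[
f_n=\chi_{Q_n}\min\{n,\tilde w_n^{q_1}|\nabla\tilde w_n|^{q_2}\},\qquad\tilde w_n=\min\{w_n,U\}.
\]
The map involved is continuous because $\nabla w=\nabla U$ a.e. on $\{w=U\}$, for any $w\in C^1(\Omega)$.

On $\{w_n>U\}$ we have $f_n\le\varepsilon^qf\le-\Delta U$. By Kato's inequality $(w_n-U)^+$ is subharmonic. It lies below the potential $\bG[f_n]$, so it vanishes. Thus $\tilde w_n=w_n$ and $\bG[f_n]\le\bG[f]$. The $w_n$ are superharmonic and bounded in $L^1_{loc}$. Along a subsequence they converge in $W^{1,1}_{loc}$, and a.e. together with their gradients, to a function $w$ with $h\le w\le h+\bG[f]$.

We show that $f_n$ is uniformly integrable on each compact $Q\subset\Omega$. Choose $y_0$ with $\bG[f](y_0)<\infty$, and $C_Q$ with $C_Q\rG(\cdot,y_0)\ge1$ on $Q$. For $t>0$, the function $e_t=\min\{U/t,C_Q\rG(\cdot,y_0)\}$ is the Green potential of a measure $\mu_t\ge0$. Hence
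\[
\int_{Q\cap\{U>t\}}f_n\le\int e_tf_n=\int\bG[f_n]\,d\mu_t\le\int\bG[f]\,d\mu_t=\int e_tf .
\]
The right side tends to $0$ as $t\to\infty$, by dominated convergence. On $Q\cap\{U\le t\}$ we have $f_n\le t^q|\nabla\log w_n|^{q_2}$. This is uniformly integrable by \eqref{cacc}, since $q_2<2$.

Vitali's theorem now gives $-\Delta w=w^{q_1}|\nabla w|^{q_2}$. The greatest harmonic minorant of $w$ is $h$, so $w$ solves \eqref{pb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{mono} gives the threshold. If \eqref{pb} has a positive solution, then $\varepsilon[\sigma]_0\lesssim1$ by Proposition \ref{nec}. If $\varepsilon[\sigma]_0<\delta$, then Theorem \ref{signed} with $g(s,\xi)=|s|^{q_1}|\xi|^{q_2}$ gives a solution $u\ge\varepsilon\bP[\sigma]>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Statements 1 and 2 are equivalent by \eqref{e1}. By \eqref{e3}, $[\sigma]_R<\infty$ if and only if $[\sigma]_0<\infty$. So for $q_2>0$ the result follows from Theorem \ref{main}.

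Let $q_2=0$. The threshold exists by Lemma \ref{mono}. If $u$ is a solution, Lemma \ref{bc} with $p=q$, $f=u^q$ and $\mu=\varepsilon\sigma_E$ gives $\varepsilon\cE_R\lesssim1$. Conversely, if $\varepsilon[\sigma]_R$ is small enough, then $h=\varepsilon\bP[\sigma]$ satisfies $\bG[h^q]\le2^{-q}h$ by \eqref{e1}. The iterates $u_0=0$, $u_{n+1}=h+\bG[u_n^q]$ then increase to a solution with $h\le u\le2h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Here $\varphi\asymp\rho$ and $\rP(y,z)\asymp\rho(y)|y-z|^{-N}$. We first check that $\Cp_R\asymp\Cp$. If $\Omega$ is bounded, the substitution $\psi=\rho^{q-1}\tilde\psi$ shows that $\Cp_R$ is equivalent to the capacity $\Cp^{q_1+1}_{\mathbf N_{2,2},q'}$ of \cite{BHNV}. The latter is equivalent to $\Cp$ by \cite[Proposition 2.9]{BHNV}.

In $\mathbb R^N_+$, for $\mu\ge0$,
\[
\int(\bP[\mu])^q\,d\nu_1\asymp\int_0^1\!\!\int_{\mathbb R^{N-1}}\Big(\frac{\mu(B_t(z))}{t^{N-1}}\Big)^qdz\;t^{2-q_2}\frac{dt}t\asymp\|G_{\frac{2-q_2}q}*\mu\|_{L^q(\mathbb R^{N-1})}^q,
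\]
where $G_{(2-q_2)/q}$ is the Bessel kernel. For the first relation, $\bP[\mu](\cdot,t)$ is comparable to the sum over $j\ge0$ of $2^{-j}$ times the averages of $\mu$ at radius $2^jt$. The $L^q$ norms of these averages are at most a constant times the norm for $j=0$. The second relation is Wolff's inequality, see \cite[Sections 3.6 and 4.5]{AH}. The dual description of capacities \cite[Theorem 2.5.1]{AH} gives $\Cp_1\asymp\Cp$. Statement 1 now follows from Theorem \ref{three}.

In the subcritical case, Jensen's inequality and $\rho(y)\le|y-z|$ give
\[
\cT_r^{q-1}\lesssim\sup_z\sigma(B_r(z))^{q-1}\int_{|y|<2r}|y|^{q_1+1-Nq}dy\lesssim\sup_z\sigma(B_r(z))^{q-1}\,r^{2-q_2-(N-1)(q-1)}.
\]
So $[\sigma]_0=0$ if $\sup_z\sigma(B_1(z))<\infty$. If that supremum is infinite, then $[\sigma]_0=\infty$ by \eqref{growth}. This proves statement 2.

For statement 3, let $\ell$ denote the limit on the right. For $r\le R$ we have $\cT_r(\sigma)\lesssim\sup_B[\sigma_B]_R$, where $B$ ranges over the balls in the definition of $\cT_r$. Letting $r\to0$ gives $[\sigma]_0\lesssim\ell$.

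Conversely, fix a small $r$ with $[\sigma]_r<\infty$. For $z\in\partial\Omega$ and $s<r$, integration of $(\bP[\sigma_{B_s(z)}])^q$ over a cone with vertex $z$ gives
\[
\sigma(B_s(z))^{q-1}\int_s^rt^{2-q_2-(N-1)(q-1)}\frac{dt}t\lesssim[\sigma]_r^{q-1}.
\]
The integral diverges as $s\to0$, so $\sup_z\sigma(B_s(z))\to0$. Moreover $\bP[\sigma_K]\le C_r\sigma(K)$ on $\{\rho\ge r\}$. By \eqref{e1} and \eqref{k2},
\[
\int(\bP[\sigma_K])^q\,d\nu_R\le\big(C[\sigma]_r^{q-1}+C_r'\sigma(K)^{q-1}\big)\sigma(K).
\]
Inserting this in \eqref{hold} at scale $R$ and letting $\operatorname{diam}K\to0$, we get $\ell\lesssim[\sigma]_r$. Now let $r\to0$.
\end{proof}

\section{Application to boundary singularities in nonsmooth domains}

In a nonsmooth domain there need not be a single critical exponent. Its role is taken by the integral
\[
J(z)=\int_0^D\frac{s^{2-q_2}}{\omega(B_s(z))^{q-1}}\,\frac{ds}s,\qquad z\in\partial\Omega .
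\]

\begin{theorem}
Let $\Omega$ be bounded and $0<q_2<2$.
\begin{description}
\item[1.] $\varepsilon^*(\delta_z)=\infty$ if $J(z)<\infty$, and $\varepsilon^*(\delta_z)=0$ otherwise.
\item[2.] If $\sup_zJ(z)<\infty$, then $\varepsilon^*(\sigma)=\infty$ for every $\sigma$. Otherwise there is $\sigma$ with $\varepsilon^*(\sigma)=0$.
\end{description}
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{J}
\int\rP(y,z)^q\,d\nu_R(y)\asymp J(z).
\end{equation}
Indeed, by \eqref{shell}, (F3) and (F4), the annulus $\{t/2\le|y-z|<t\}$ contributes $\lesssim t^{2-q_2}\omega(B_t(z))^{1-q}$. The ball $B^{A_t(z)}$ contributes a comparable amount, and for dyadic $t$ these balls have bounded overlap. Since $\cE_r(\delta_z)^{q-1}=\int\rP(y,z)^qd\nu_r(y)$, statement 1 follows from Theorem \ref{main}, \eqref{e1} and \eqref{e3}.

Suppose $J^*=\sup J<\infty$. Jensen's inequality and \eqref{J} give $\cT_r(\sigma)^{q-1}\lesssim J^*\sup_z\sigma(B_r(z))^{q-1}$. By compactness of $\partial\Omega$, we obtain
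\[
[\sigma]_0\lesssim(J^*)^{1/(q-1)}\sup_z\sigma(\{z\}).
\]
Each atom has $[\,\cdot\,]_0=0$ by statement 1. By subadditivity we may remove finitely many atoms, which makes the right side arbitrarily small. So $[\sigma]_0=0$.

If $J^*=\infty$, choose $z_n$ with $J(z_n)\ge2^{nq}$ and put $\sigma=\sum2^{-n}\delta_{z_n}$. By \eqref{J}, $\int(\bP[\sigma])^qd\nu_R=\infty$, and so $\varepsilon^*(\sigma)=0$.
\end{proof}

\begin{remark}\label{cdc}
Theorem \ref{main} fails without hypothesis {\bf b}. The punctured ball $\Omega=B_1(0)\setminus\{0\}$ is uniform, and $\rP(\cdot,0)$ is a multiple of the Green function of the ball with pole $0$. Take $q_1=0$ and $1<q_2<\frac N{N-1}$. Then $\int\rP(y,0)^qd\nu_R(y)<\infty$, so $[\delta_0]_0=0$ by \eqref{hold}.

A solution with datum $\varepsilon\delta_0$ extends superharmonically to $B_1(0)$. The mass $\phi(s)$ of $-\Delta u$ in $B_s(0)$ satisfies $\phi\gtrsim\varepsilon$ and $\phi(s)\le\int_{\partial B_s(0)}|\nabla u|$ for a.e. $s$. By H\"older's inequality, $\phi'\gtrsim\phi^{q_2}$ a.e. on $(\frac12,1)$. Since $q_2>1$, this forces $\varepsilon\lesssim1$.
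\end{remark}

\end{document}
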